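\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\B}{\mathcal B}
\renewcommand{\H}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\F}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\lec}{\ll_{\rm cl}}
\newcommand{\lea}{\ll_{\rm ap\text{-}cl}}
\newcommand{\leac}{\ll_{\rm ac}}
\newcommand{\tK}{\tilde{\mathcal K}}
\newcommand{\tp}{\tilde\pi}
\newcommand{\tP}{\tilde P}

\begin{document}

\title{Approximately Clean Quantum Probability Measures\\ with Arbitrary Measurement Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

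\begin{abstract}
Farenick, Floricel, and Plosker characterised the approximately clean quantum probability
measures whose range spans a finite-dimensional operator system, and left the general case
open. We settle the general case: a measure is approximately clean if and only if each of its
nonzero effects has norm one, and if and only if the associated projective measure is an
asymptotic direct summand of it. We also compute exactly how far an arbitrary measure is from
being clean in the diamond distance, both for approximately normal preprocessing and for
preprocessing by quantum channels. The two distances agree for discrete measures but not in
general. For the phase measurement with spectrum $\Lambda\subset\mathbb Z$, they equal one minus
the upper and one minus the lower Banach density of $\Lambda$. In particular, the canonical phase
is approximately clean, yet every channel leaves it at the maximal distance from the sharp angle
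measurement.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the quantum measurements that are free of the noise which a preprocessing
step can introduce. Such measurements were called \emph{clean} by Buscemi \emph{et al}
\cite{clean2005}, and were studied further by Kahn \cite{kahn} and Pellonp\"a\"a \cite{pel}.
Farenick, Floricel, and Plosker \cite{ffp} observed that in infinite dimensions it is natural to
admit limits of preprocessing steps, and they called the resulting optimal measurements
\emph{approximately clean}. Their main theorem \cite[Theorem III.4]{ffp} describes these
measurements when the effects span a finite-dimensional space, and they deferred the general
case. That hypothesis excludes photon counting, position, and phase. Our purpose is to remove it
and to make the resulting theory quantitative.

A measurement with outcomes in $X$ is modelled by a quantum probability measure
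$\nu:\F(X)\to\B(\H)$. If the state first passes through a channel $\Phi$, then the measurement
actually performed is $\Phi^*\circ\nu$. We say that $\nu$ simulates each measure of this form.
Roughly speaking, $\nu$ is clean if it simulates every measurement that simulates it, and
approximately clean if this holds when limits of the maps $\Phi^*$ are allowed.

Exact cleanness was characterised for general observables by Haapasalo and Pellonp\"a\"a
\cite{hp}, in terms of a projective direct summand. It is strictly stronger than the
\emph{norm-1 property} of Heinonen \emph{et al} \cite{norm1}, which asks that $\|\nu(E)\|=1$
whenever $\nu(E)\ne0$. The canonical phase has the norm-1 property but is not clean \cite{hp}.
The two properties coincide in finite dimensions, which is the setting of the resource theory of
sharpness \cite{bkm} and of the recent simulation criteria in \cite{tkb}. Jen\v cov\'a's
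comparison of channels by a diamond-norm deficiency \cite{jencova} is also finite-dimensional. To
our knowledge, the general case of the problem in \cite{ffp} has not been treated, and the
distances below have not been computed.

We show that approximate cleanness is precisely the norm-1 property, with no restriction on the
outcome space or on the measurement space. More generally, we attach two numbers
$0\le u(\nu)\le s(\nu)\le1$ to $\nu$ and prove that
\[
\delta_{\rm ap}(\nu)=1-s(\nu)\qquad\mbox{and}\qquad\delta_{\rm cl}(\nu)=1-u(\nu).
\]
Here $\delta_{\rm ap}$ and $\delta_{\rm cl}$ are the worst-case errors with which $\nu$ simulates
other measurements, using limits of channels and using channels respectively. The number $s(\nu)$
is the infimum of the norms of the nonzero effects, and $u(\nu)$ is read from the Naimark
dilation. The second formula, which assumes a mild separability condition, is the harder one. It
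reveals a level of cleanness that lies strictly between the two known levels and is distinct from
approximate cleanness only for continuous measurements.

Section \ref{to} collects the operator theory that we need, and Section \ref{qpm} defines the
order relations and the numbers above. Section \ref{main} contains the results. Theorem \ref{ap}
computes $\delta_{\rm ap}$, Theorem \ref{char} characterises approximate cleanness, Theorem
\ref{cl} computes $\delta_{\rm cl}$, and Theorem \ref{rigid} determines when the approximation
can be achieved in norm by a sequence of channels. Section \ref{remarks} compares these results
with \cite{ffp} and evaluates both distances for a family of phase measurements.

As in \cite{pel,ffp,hp}, a measurement is compared with measurements on other Hilbert spaces. We
do not address the problem in \cite{clean2005,kahn}, where the dimension is held fixed.

\section{Operator Theory Background}\label{to}

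Hilbert spaces are separable, with the possible exception of the spaces $L^2$ and $\K$ of Section
\ref{qpm}. The trace class of $\H$ is $\T(\H)$, and $\lambda_{\min}(A)$ is the least spectral
point of a hermitian operator $A$. We write ucp for unital completely positive, and refer to
\cite{paulsen} for operator systems and the norm $\|\cdot\|_{\rm cb}$.

The adjoints of the quantum channels $\Phi:\T(\H')\to\T(\H)$ are the normal ucp maps
$\B(\H)\to\B(\H')$. Each has the form $\Phi^*(T)=V_0^*(T\otimes1)V_0$ for an isometry
$V_0:\H'\to\H\otimes\ell^2$. The set of all ucp maps $\B(\H)\to\B(\H')$ is compact in the
point-ultraweak topology.

\begin{definition}{\rm (\cite{ffp})}
A ucp map $\B(\H)\to\B(\H')$ is \emph{approximately normal} if it is a point-ultraweak limit of
normal ucp maps.
\end{definition}

\begin{definition}
The \emph{distance} between ucp maps $\alpha,\beta:\mathcal A\to\B(\H')$ on a unital
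C$^*$-algebra $\mathcal A$ is $d(\alpha,\beta)=\frac12\|\alpha-\beta\|_{\rm cb}$.
\end{definition}

For normal maps this is the normalised diamond distance between the preduals. It is at most $1$,
and it does not increase when both maps are followed by the same ucp map.

\begin{lemma}\label{dist}
Let $\alpha,\beta:\mathcal A\to\B(\H')$ be ucp maps, where $\mathcal A$ is abelian.
\begin{enumerate}
\item If $Q\in\M_n(\mathcal A)$ and $0\le Q\le1$, then
$\|\alpha^{(n)}(Q)-\beta^{(n)}(Q)\|\le d(\alpha,\beta)$.
\item If $0\le t\le1$ and $\alpha-t\beta$ is positive, then $d(\alpha,\beta)\le1-t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\|2Q-1\|\le1$ and that $\alpha-\beta$ vanishes at $1$. For (2), write
$\alpha-\beta=(\alpha-t\beta)-(1-t)\beta$. Both maps on the right are completely positive because
$\mathcal A$ is abelian, and both have completely bounded norm $1-t$.
\end{proof}

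We shall use the Hilbert space case of Stegall's variational principle.

\begin{theorem}\label{stegall}{\rm (Stegall \cite{stegall})}
Let $C$ be a nonempty closed bounded convex subset of a Hilbert space, let $q:C\to\mathbb R$ be
bounded and continuous, and let $\varepsilon>0$. Then there is a vector $z$ with
$\|z\|<\varepsilon$ such that $q+\re\langle\,\cdot\,,z\rangle$ attains its maximum on $C$.
\end{theorem}

\section{Cleanness and Deficiency of Quantum Probability Measures}\label{qpm}

Let $\F(X)$ be any $\sigma$-algebra on a nonempty set $X$. A \emph{quantum probability measure}
is an ultraweakly countably additive map $\nu:\F(X)\to\B(\H)_+$ with $\nu(X)=1$. Its
\emph{measurement space} $\T_\nu$ is the ultraweakly closed span of its range. We write
$\nu'\leac\nu$ if $\nu(E)=0$ implies $\nu'(E)=0$.

Fix $\nu$ and an injective density operator $R_0$ on $\H$. The probability measure
$\mu=\tr(R_0\nu(\cdot))$ has the same null sets as $\nu$. We put $L^p=L^p(\mu)$ and identify
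events that differ by a null set. A \emph{partition} is a finite partition of $X$ into non-null
events, and partitions are directed by refinement. For non-null $E$, the conditional measure
$\mu_E=\mu(E\cap\cdot)/\mu(E)$ is regarded as a quantum probability measure on the Hilbert space
$\mathbb C$.

Every $\nu'\leac\nu$ with values in $\B(\H')$ is identified with the normal ucp map
$f\mapsto\nu'(f)=\int f\,d\nu'$ on $L^\infty$. For $R\in\T(\H')$ we define $p'_R\in L^1$ by
$\tr(R\nu'(f))=\int fp'_R\,d\mu$. When $\nu'=\nu$ we write $p_R$.

Two projective measures accompany $\nu$. The first is $\omega(E)=\chi_E$, acting on $L^2$ by
multiplication. Its measurement space is the maximal abelian algebra $L^\infty\subset\B(L^2)$.
The second comes from the minimal Naimark dilation $\nu(f)=J^*\pi(f)J$, in which $J:\H\to\K$ is
an isometry and $\pi$ is a normal representation of $L^\infty$. We put $P=JJ^*$ and
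$\pi(E)=\pi(\chi_E)$, so that $\|P\pi(E)\|^2=\|\nu(E)\|$.

\begin{definition}\label{cleandef}{\rm (\cite{pel,ffp})}
Write $\nu_2\lec\nu_1$ if $\nu_2=\Phi^*\circ\nu_1$ for a quantum channel $\Phi$, and
$\nu_2\lea\nu_1$ if $\nu_2=\phi\circ\nu_1$ for an approximately normal ucp map $\phi$.
\begin{enumerate}
\item $\nu$ is \emph{clean} if $\nu'\leac\nu$ and $\nu\lec\nu'$ together imply $\nu'\lec\nu$.
\item $\nu$ is \emph{approximately clean} if $\nu'\leac\nu$ and $\nu\lea\nu'$ together imply
$\nu'\lea\nu$.
\end{enumerate}
\end{definition}

The condition $\nu'\leac\nu$ is Pellonp\"a\"a's, and it is not displayed in \cite{ffp}. Omitting
it merely adds the requirement that $\emptyset$ be the only null set. Indeed, if $x$ lies in a
null set and $\delta_x$ is the point mass at $x$, then $\nu\lec\nu\oplus\delta_x$ while
$\nu\oplus\delta_x\not\lea\nu$. Our results therefore cover both readings of the definition.

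\begin{theorem}\label{pelthm}{\rm (Pellonp\"a\"a \cite[Theorem 3]{pel})}
A projective measure $\omega_0$ is clean, and $\nu'\lec\omega_0$ for every $\nu'\leac\omega_0$.
\end{theorem}

Following the idea of Le Cam's deficiency (see \cite{jencova}), we quantify the failure of
cleanness by a worst-case simulation error.

\begin{definition}
The \emph{deficiencies} of $\nu$ are
\[
\delta_{\rm ap}(\nu)=\sup_{\nu'\leac\nu}\ \inf_\phi\, d(\phi\circ\nu,\nu')
\qquad\mbox{and}\qquad
\delta_{\rm cl}(\nu)=\sup_{\nu'\leac\nu}\ \inf_\Phi\, d(\Phi^*\circ\nu,\nu'),
\]
where $\phi$ ranges over approximately normal ucp maps and $\Phi$ over quantum channels.
\end{definition}

Replacing $\nu'$ by $\nu\oplus\nu'$ shows that the suprema are unchanged if we also require
$\nu\lec\nu'$. Evidently $\delta_{\rm ap}(\nu)\le\delta_{\rm cl}(\nu)$.

Put $\tK=\K\otimes\ell^2$, $\tp=\pi\otimes1$, and $\tP=P\otimes1$. An \emph{intertwiner} is a
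bounded operator $Y:L^2\to\tK$ such that $Yf=\tp(f)Y$ for all $f\in L^\infty$. Then $Y^*Y$
commutes with $L^\infty$, and so belongs to $L^\infty$.

\begin{definition}
The \emph{sharpness} and the \emph{uniform sharpness} of $\nu$ are
\[
s(\nu)=\inf\{\|\nu(E)\|:\nu(E)\ne0\},\qquad
u(\nu)=\sup\{\lambda_{\min}(W^*\tP W):W\mbox{ is an isometric intertwiner}\}.
\]
\end{definition}

Isometric intertwiners exist because $\pi$ is faithful and normal. The norm-1 property is the
equation $s(\nu)=1$.

\section{Structure of Approximately Clean Quantum Probability Measures}\label{main}

We begin by computing $\delta_{\rm ap}$. The first step is to identify the outcome distributions
that $\nu$ can produce.

\begin{lemma}\label{hb}
Let $s=s(\nu)$. For every probability density $h\in L^1$ and every $\varepsilon>0$, there is a
density operator $R$ on $\H$ with $\|(sh-p_R)_+\|_1<\varepsilon$.
\end{lemma}

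\begin{proof}
Let $C$ be the convex subset of real $L^1$ consisting of all $p_R-g$, where $R$ is a density
operator and $g\ge0$. Since $(sh-p_R)_+\le|sh-p_R+g|$, it suffices to show that
$sh\in\overline C$. If not, there is a real $f\in L^\infty$ with
\[
s\int fh\,d\mu>\sup_{k\in C}\int fk\,d\mu .
\]
Finiteness of the supremum forces $f\ge0$, and the supremum is then $\|\nu(f)\|$. For
$0\le a<\|f\|_\infty$ the set $E=\{f>a\}$ is non-null and $f\ge a\chi_E$, so $\|\nu(f)\|\ge sa$.
Hence $\|\nu(f)\|\ge s\|f\|_\infty\ge s\int fh\,d\mu$, a contradiction.
\end{proof}

The channels in the next theorem measure and then prepare, as do those used for finitely many
outcomes in \cite{clean2005,bkm}.

\begin{theorem}\label{ap}
For every quantum probability measure $\nu$, we have $\delta_{\rm ap}(\nu)=1-s(\nu)$. Moreover,
if $s=s(\nu)$ and $\nu'\leac\nu$ takes values in $\B(\H')$, then
\begin{enumerate}
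\item there is a sequence of channels $\Phi_n:\T(\H')\to\T(\H)$ such that, for every density
operator $R$,
\[
\limsup_n\ \sup_{E\in\F(X)}\big|\tr(\Phi_n(R)\nu(E))-\tr(R\nu'(E))\big|\le1-s;
\]
\item there is an approximately normal ucp map $\phi$ for which $\phi\circ\nu-s\nu'$ is positive.
\end{enumerate}
\end{theorem}

\begin{proof}
The set $\{p'_R:R\in\T(\H')\}$ is separable in $L^1$. Hence there is a refining sequence of
partitions $\PP_n$ whose conditional expectations satisfy $\mathbb E_np'_R\to p'_R$ in $L^1$ for
all $R$. For $E\in\PP_n$, Lemma \ref{hb} gives a density operator $R_{n,E}$ with
$\|(s\chi_E/\mu(E)-p_{R_{n,E}})_+\|_1<1/n$. Define a channel by
\[
\Phi_n(R)=\sum_{E\in\PP_n}\tr(R\nu'(E))\,R_{n,E}.
\]
Because $\mathbb E_np'_R=\sum_E\tr(R\nu'(E))\chi_E/\mu(E)$, every density operator $R$ satisfies
\begin{equation}\label{dom}
\|(sp'_R-p_{\Phi_n(R)})_+\|_1\le\frac1n+\|p'_R-\mathbb E_np'_R\|_1\longrightarrow0 .
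\end{equation}
The supremum in (1) equals $\|(p'_R-p_{\Phi_n(R)})_+\|_1$, which exceeds the left side of
\eqref{dom} by at most $1-s$. This proves (1).

Let $\phi$ be a point-ultraweak cluster point of $\{\Phi_n^*\}$. It is approximately normal. By
\eqref{dom}, $\tr(R\phi(\nu(f)))\ge s\tr(R\nu'(f))$ for every $f\ge0$ and every density operator
$R$. This proves (2), and Lemma \ref{dist}(2) then gives $\delta_{\rm ap}(\nu)\le1-s$.

Finally, take $\nu'=\mu_E$ with $E$ non-null. By Lemma \ref{dist}(1), every ucp map
$\phi:\B(\H)\to\mathbb C$ satisfies
$d(\phi\circ\nu,\mu_E)\ge1-\phi(\nu(E))\ge1-\|\nu(E)\|$. Hence $\delta_{\rm ap}(\nu)\ge1-s$.
\end{proof}

We turn to the characterisation of approximate cleanness. To find a projective component of $\nu$
inside $\H$ itself, we need a version of Lemma \ref{hb} for vectors. It is related to Bercovici's
approximate factorisation of $L^1$ functions \cite{bercovici}.

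For $\zeta\in\K$, let $|\zeta|\in L^2$ be the nonnegative function determined by
$\langle\pi(f)\zeta,\zeta\rangle=\int f|\zeta|^2d\mu$. It behaves as a pointwise norm:
$|\pi(f)\zeta|=|f|\,|\zeta|$ and $|\zeta+\zeta'|\le|\zeta|+|\zeta'|$.

\begin{lemma}\label{vec}
Suppose that $s(\nu)=1$. For every probability density $h\in L^1$ and every $\varepsilon>0$,
there is $\eta\in\K$ with $|\eta|^2=h$ and $\|(1-P)\eta\|^2\le2\varepsilon$.
\end{lemma}

\begin{proof}
The set
\[
C=\{\zeta:|\zeta|^2\le h\}
=\Big\{\zeta:\|\pi(E)\zeta\|^2\le\int_Eh\,d\mu\ \mbox{ for all }E\Big\}
\]
is a closed convex subset of the unit ball of $\K$. Put
$q(\zeta)=\varepsilon\|\zeta\|^2-\|(1-P)\zeta\|^2$. By Theorem \ref{stegall}, there is $z$ with
$\|z\|<\varepsilon$ such that $q_z=q+\re\langle\cdot,z\rangle$ attains its maximum on $C$, say at
$\eta$.

Suppose that $|\eta|^2\ne h$. Then $|\eta|+r\le\sqrt h$ on some non-null set $E$, for some $r>0$.
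Since $\|P\pi(E)\|=1$, there is $\zeta\in\pi(E)\K$ with $q(\zeta)>0$. After replacing $\zeta$ by
$\pi(\{|\zeta|\le N\})\zeta$ for a large $N$ and rescaling, we may assume that
$|\zeta|\le r\chi_E$. Then $\eta\pm\zeta\in C$ and
\[
\tfrac12\big(q_z(\eta+\zeta)+q_z(\eta-\zeta)\big)=q_z(\eta)+q(\zeta)>q_z(\eta),
\]
which is impossible. Thus $|\eta|^2=h$. The inequality $q_z(\eta)\ge q_z(0)=0$ now gives
$\|(1-P)\eta\|^2\le2\varepsilon$.
\end{proof}

The following theorem extends \cite[Theorem III.4]{ffp} to all quantum probability measures.

\begin{theorem}\label{char}
For any quantum probability measure $\nu:\F(X)\to\B(\H)$, the following statements are
equivalent:
\begin{enumerate}
\item $\nu$ is approximately clean;
\item $\nu'\lea\nu$ for every $\nu'\leac\nu$;
\item $\|\nu(E)\|=1$ whenever $\nu(E)\ne0$;
\item the assignment $\nu(E)\mapsto\omega(E)$ extends to a unital complete order isomorphism of
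$\T_\nu$ onto $\T_\omega=L^\infty$;
\item $\|\sum_j\nu(E_j)\otimes L_j\|=\max_j\|L_j\|$ for every partition $\{E_1,\dots,E_m\}$,
every $p\in\mathbb N$, and all $L_1,\dots,L_m\in\M_p(\mathbb C)$;
\item there is a sequence of isometries $V_n:L^2\to\H$ such that $\nu(E)V_n-V_n\omega(E)\to0$
strongly for every $E\in\F(X)$;
\item for every $\nu'\leac\nu$ there is a sequence of channels $\Phi_n$ such that
$\|p_{\Phi_n(R)}-p'_R\|_1\to0$ for every density operator $R$.
\end{enumerate}
If these statements hold, then $L^2$ is separable.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (3). Let $E$ be non-null and put $\nu'=\nu\oplus\mu_E$. Then $\nu'\leac\nu$,
and $\nu\lec\nu'$ by compression to $\H$. Hence $\nu'=\phi\circ\nu$ for a ucp map $\phi$, and
$1=\|\nu'(E)\|\le\|\nu(E)\|\le1$.

(3) $\Rightarrow$ (2) $\Rightarrow$ (1). By Theorem \ref{ap}(2), the map $\phi\circ\nu-\nu'$ is
positive for some approximately normal $\phi$. It vanishes at $1$, and so it is zero. The second
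implication is immediate.

(3) $\Leftrightarrow$ (7). Theorem \ref{ap}(1) gives (7). For the converse, apply (7) to
$\nu'=\mu_E$.

(3) $\Rightarrow$ (4). By Lemma \ref{hb}, every probability density is an $L^1$-limit of
functions $p_R$. Since $\T(\H)$ is separable, so are $L^1$ and $L^2$. We may therefore apply (2)
to $\omega$ and obtain a ucp map $\phi$ with $\phi(\nu(f))=f$ for all $f\in L^\infty$. Thus
$\nu:L^\infty\to\B(\H)$ is a normal isometry. Its range is consequently ultraweakly closed, and
so equals $\T_\nu$. The restriction of $\phi$ to $\T_\nu$ is a ucp inverse of $\nu$.

(4) $\Rightarrow$ (5) $\Rightarrow$ (3). A unital complete order isomorphism is completely
isometric, and $\|\sum_j\chi_{E_j}\otimes L_j\|=\max_j\|L_j\|$. This gives (5). If $E$ and
$X\setminus E$ are non-null, then (5) with $L_1=1$ and $L_2=0$ gives $\|\nu(E)\|=1$. If
$X\setminus E$ is null, then $\nu(E)=1$.

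(3) $\Rightarrow$ (6). Choose a refining sequence of partitions $\PP_n$ whose spaces $S_n$ of
step functions have dense union in $L^2$, and put $\varepsilon_n=1/(n+1)$. For $E\in\PP_n$, Lemma
\ref{vec} gives $\eta_E\in\K$ with $|\eta_E|^2=\chi_E/\mu(E)$ and
$\|(1-P)\eta_E\|\le\varepsilon_n/\dim S_n$. The formula
\[
W_n\xi=\sum_{E\in\PP_n}\mu(E)^{1/2}\pi(\xi)\eta_E,\qquad\xi\in L^\infty,
\]
defines an isometry $W_n:L^2\to\K$ with $W_nf=\pi(f)W_n$. It carries the orthonormal basis
$\{\mu(E)^{-1/2}\chi_E\}$ of $S_n$ to $\{\eta_E\}$, so $\|(1-P)W_n|_{S_n}\|\le\varepsilon_n$.

The singular values of $J^*W_n|_{S_n}$ therefore lie in $[1-\varepsilon_n,1]$. Its polar part is
an isometry $U_n:S_n\to\H$ with $\|JU_n-W_n|_{S_n}\|\le2\varepsilon_n$. In particular
$\dim\H\ge\dim S_n$ for all $n$, so $\dim\H\ge\dim L^2$ and $U_n$ extends to an isometry
$V_n:L^2\to\H$. The bounded sequence $Z_n=JV_n-W_n$ tends to zero on each $S_m$, hence strongly.
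Consequently
\[
\nu(E)V_n-V_n\omega(E)=J^*\big(\pi(E)Z_n-Z_n\chi_E\big)\longrightarrow0\quad\mbox{strongly}.
\]

(6) $\Rightarrow$ (3). If $\xi\in L^2$ is a unit vector supported in $E$, then
$\|\nu(E)V_n\xi\|\to1$.
\end{proof}

It remains to compute $\delta_{\rm cl}$. \emph{For the rest of this section, $L^2$ is assumed to
be separable.} This holds whenever $\F(X)$ is countably generated, and whenever $\nu$ is
approximately clean.

If $\Phi:\T(L^2)\to\T(\H)$ is a channel and $\Phi^*(T)=V_0^*(T\otimes1)V_0$, then
$V=(J\otimes1)V_0$ is an isometry $L^2\to\tK$ such that
\begin{equation}\label{V}
\tP V=V\qquad\mbox{and}\qquad\Phi^*(\nu(f))=V^*\tp(f)V\quad\mbox{for all }f\in L^\infty .
\end{equation}
As in the continuity theorem for Stinespring dilations \cite{ksw}, we shall compare $V$ with
intertwiners. We do so by an averaging procedure modelled on the diagonal processes of Kadison
and Singer \cite{ks}.

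\begin{definition}
A \emph{column} is a sequence $g=(g_k)$ in $L^\infty$ with $\sum_k|g_k|^2=1$ almost everywhere.
It is \emph{subordinate} to a partition $\PP$ if each $g_k$ is supported in a single member of
$\PP$. For a bounded operator $V:L^2\to\tK$, put
\[
V_g=\sum_k\tp(g_k)^*Vg_k .
\]
\end{definition}

We have $V_g=\tilde G^*(V\otimes1)G$ for the isometries $G\xi=(g_k\xi)_k$ and
$\tilde G\zeta=(\tp(g_k)\zeta)_k$. Thus the series converges strongly and $\|V_g\|\le\|V\|$. The
set of all $V_g$ is convex, as one sees by interleaving $\sqrt\lambda\,g$ with
$\sqrt{1-\lambda}\,g'$.

If $g$ is subordinate to $\PP$, then $\tp(E)V_g=V_g\chi_E$ for all $E\in\PP$. Hence, if a
subordinate column $g(\PP)$ is chosen for each sufficiently fine partition $\PP$, then every weak
operator cluster point of the net $\{V_{g(\PP)}\}$ is an intertwiner.

\begin{lemma}\label{key}
Let $V:L^2\to\tK$ be an isometry with $\tP V=V$, and let $t>0$. If $V_g^*V_g\ge t$ for every
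column $g$, then $u(\nu)\ge t$.
\end{lemma}

\begin{proof}
Let $\mathcal D$ be the set of intertwiners in the weak operator closure of $\{V_g\}$. It is
nonempty, convex, and compact in that topology. If $Y\in\mathcal D$ and $\xi\in L^2$, then $Y\xi$
lies in the weak closure of the convex set $\{V_g\xi\}$, and hence in its norm closure. Thus
$Y^*Y\ge t$ for all $Y\in\mathcal D$.

Fix $0<\theta<1$ and a non-null set $F$. Choose $Y\in\mathcal D$ that minimises $\|Y\chi_F\|$. By
convexity,
\begin{equation}\label{var}
\re\langle Z\chi_F,Y\chi_F\rangle\ge\|Y\chi_F\|^2>0\qquad\mbox{for all }Z\in\mathcal D .
\end{equation}
Put $a=(Y^*Y)^{1/2}\in L^\infty$, so that $a\ge\sqrt t$, and put $T=\re(Y^*V)-\theta a^2$. We
claim that there is a non-null $E\subset F$ such that $\langle T\xi,\xi\rangle\ge0$ for all
$\xi\in L^2$ supported in $E$.

Suppose not. Then every non-null subset of $F$ supports a bounded function $\xi$ with
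$\langle T\xi,\xi\rangle<0$. Given a non-null $C\subset F$, use Zorn's lemma to choose a maximal
set of bounded functions $g_k$ such that $\langle Tg_k,g_k\rangle<0$ for each $k$ and every
finite sum of the $|g_k|^2$ is at most $\chi_C$. This set is countable, because the $g_k$ are
nonzero and $\sum_k\|g_k\|_2^2\le1$. Moreover $\sum_k|g_k|^2=\chi_C$. Otherwise the difference
would exceed some $r>0$ on a non-null set, and we could adjoin a small multiple of a function
$\xi$ supported there.

Now let $\PP$ be a partition in which $F$ is a union of members. Take the functions just
constructed for each member $C\subset F$, and take $\chi_C$ for each of the other members $C$.
Together they form a column $g$ subordinate to $\PP$. Since $Y$ is an intertwiner,
\[
\re\langle V_g\chi_F,Y\chi_F\rangle-\theta\|Y\chi_F\|^2
=\sum_k\langle Tg_k\chi_F,g_k\chi_F\rangle\le0 .
\]
A cluster point along the net of partitions is an element $Z\in\mathcal D$ with
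$\re\langle Z\chi_F,Y\chi_F\rangle\le\theta\|Y\chi_F\|^2$. This contradicts \eqref{var} and
proves the claim.

For $\xi$ supported in the set $E$ of the claim, we have
\[
\theta\|a\xi\|^2\le\re\langle V\xi,Y\xi\rangle=\re\langle V\xi,\tP Y\xi\rangle
\le t^{-1/2}\|a\xi\|\,\|\tP Y\xi\| .
\]
Hence the isometric intertwiner $W_E=Ya^{-1}$ satisfies
$\|\tP W_E\xi\|\ge\theta\sqrt t\,\|\xi\|$ for all $\xi$ supported in $E$.

Every non-null $F$ contains such a set $E$. A maximal disjoint family $\{E_j\}$ of such sets is
therefore countable and covers $X$ up to a null set. With $\{e_j\}$ orthonormal in $\ell^2$,
define
\[
W\xi=\sum_jW_{E_j}(\chi_{E_j}\xi)\otimes e_j ,
\]
and identify $\ell^2\otimes\ell^2$ with $\ell^2$. Then $W$ is an isometric intertwiner and
$W^*\tP W\ge\theta^2t$. Letting $\theta\to1$ completes the proof.
\end{proof}

\begin{theorem}\label{cl}
With $\Phi$ ranging over the channels $\T(L^2)\to\T(\H)$,
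\[
\delta_{\rm cl}(\nu)=\inf_\Phi d(\Phi^*\circ\nu,\omega)=1-u(\nu).
\]
\end{theorem}

\begin{proof}
If $\nu'\leac\nu$, then $\nu'=\Psi^*\circ\omega$ for a channel $\Psi$, by Theorem \ref{pelthm}.
Thus $d(\Psi^*\circ\Phi^*\circ\nu,\nu')\le d(\Phi^*\circ\nu,\omega)$. Since $\omega$ is itself an
admissible $\nu'$, the first equality follows.

We next show that the infimum is at most $1-u(\nu)$. We may assume that $u(\nu)>0$. Let $W$ be an
isometric intertwiner with $A=W^*\tP W\ge t>0$, and put $V=\sqrt t\,\tP WA^{-1}$. Then
$V^*V=tA^{-1}\le1$ and $W^*V=\sqrt t\,1$. The range of $W$ reduces $\tp$, so $\tp(f)\ge WfW^*$
for $f\ge0$, and hence $V^*\tp(f)V\ge tf$. The formula
\[
\Phi^*(T)=V^*(JTJ^*\otimes1)V+\tr(R_0T)(1-V^*V)
\]
defines a normal ucp map. Because $J\nu(f)J^*=P\pi(f)P$ and $\tP V=V$, the map
$\Phi^*\circ\nu-t\omega$ is positive. By Lemma \ref{dist}(2), $d(\Phi^*\circ\nu,\omega)\le1-t$.

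Conversely, suppose that $\Phi$ is a channel with $d(\Phi^*\circ\nu,\omega)=1-t$ for some $t>0$,
and let $V$ be as in \eqref{V}. Fix a column $g$ and a vector $\xi\in L^2$. The matrix
$Q=[g_k\bar g_l]_{k,l\le n}$ satisfies $0\le Q\le1$, and the vector $\Xi=(g_k\xi)_{k\le n}$
satisfies $\|\Xi\|\le\|\xi\|$. Direct computation gives
\[
\langle(\Phi^*\circ\nu)^{(n)}(Q)\Xi,\Xi\rangle=\Big\|\sum_{k\le n}\tp(g_k)^*Vg_k\xi\Big\|^2,
\qquad
\langle\omega^{(n)}(Q)\Xi,\Xi\rangle=\Big\|\sum_{k\le n}|g_k|^2\xi\Big\|^2 .
\]
By Lemma \ref{dist}(1), these numbers differ by at most $(1-t)\|\xi\|^2$. Letting $n\to\infty$,
we obtain $\|V_g\xi\|^2\ge t\|\xi\|^2$. Lemma \ref{key} now shows that $u(\nu)\ge t$. Therefore
$d(\Phi^*\circ\nu,\omega)\ge1-u(\nu)$ for every channel $\Phi$.
\end{proof}

In the finite-dimensional argument of \cite{ffp}, each effect is approximated in norm by means of
a sequence of channels. Our last theorem shows that in general this is possible only when the
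approximation can be made uniform. The phenomenon resembles Lotz's theorems on strong and uniform
convergence of operators on $L^\infty$ \cite{lotz}.

\begin{theorem}\label{rigid}
The following statements are equivalent:
\begin{enumerate}
\item $u(\nu)=1$;
\item for every $\nu'\leac\nu$ there is a sequence of channels $\Phi_n$ with
$d(\Phi_n^*\circ\nu,\nu')\to0$;
\item there is a sequence of channels $\Phi_n:\T(L^2)\to\T(\H)$ such that
$\|\Phi_n^*(\nu(E))-\omega(E)\|\to0$ for each $E\in\F(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem \ref{cl} gives (1) $\Rightarrow$ (2), and Lemma \ref{dist}(1) gives (2) $\Rightarrow$
(3).

(3) $\Rightarrow$ (1). Let $V_n$ correspond to $\Phi_n$ as in \eqref{V}, and put
$D_n(E)=\tp(E)V_n-V_n\chi_E$. With $\Delta=\Phi_n^*(\nu(E))-\chi_E$, we have
\begin{equation}\label{DD}
D_n(E)^*D_n(E)=(1-\chi_E)\Delta(1-\chi_E)-\chi_E\Delta\chi_E .
\end{equation}
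Thus $\|D_n(E)\|\to0$ for each $E$.

Fix $0<\varepsilon<1/5$. The events form a complete metric space under $\mu(E\triangle F)$. On
this space $D_n$ is strongly continuous, so $\|D_n(\cdot)\|$ is lower semicontinuous. By Baire's
theorem, one of the closed sets $\{E:\|D_n(E)\|\le\varepsilon\mbox{ for all }n\ge N\}$ contains a
ball, say of centre $E_0$ and radius $r$. Since $D_n(E)=D_n(E_0\cup E)-D_n(E_0\setminus E)$, it
follows that $\|D_n(E)\|\le2\varepsilon$ whenever $\mu(E)<r$ and $n\ge N$.

Choose a partition $\{F_i\}$ in which each member is an atom or has measure less than $r$. Put
$V_n'=\sum_i\tp(F_i)V_n\chi_{F_i}$. Then $V'_n-V_n=\sum_iD_n(F_i)\chi_{F_i}$ tends to zero in
norm. Fix $n\ge N$ with $\|V_n'-V_n\|\le\varepsilon$. For every event $E$,
\[
\tp(E)V_n'-V_n'\chi_E=\sum_i\tp(F_i)D_n(E\cap F_i)\chi_{F_i}.
\]
This sum is block diagonal, and the blocks that belong to atoms vanish. Its norm is therefore at
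most $2\varepsilon$. Hence $\|\tp(\sigma)V_n'\sigma-V_n'\|\le4\varepsilon$ for every measurable
$\sigma:X\to\{\pm1\}$.

Averaging over the $\sigma$ that are constant on the members of a partition $\PP$ shows that
$\sum_{E\in\PP}\tp(E)V_n'\chi_E$ is within $4\varepsilon$ of $V_n'$. A cluster point of these
operators is a contractive intertwiner $Y$ with $\|Y-V_n\|\le5\varepsilon$. As $\tP V_n=V_n$, we
get $\|\tP Y\xi\|\ge(1-5\varepsilon)\|\xi\|$ for all $\xi$. Because $Y^*Y\le1$, the isometric
intertwiner $Y(Y^*Y)^{-1/2}$ satisfies the same inequality. Thus
$u(\nu)\ge(1-5\varepsilon)^2$ for all small $\varepsilon$.
\end{proof}

\section{Observations and Applications}\label{remarks}

\subsection{Finite-dimensional measurement spaces}

Suppose that $\T_\nu$ has finite dimension and that $\nu$ is approximately clean. By Theorem
\ref{char}(4), $L^\infty$ has finite dimension, so $X$ is a union of atoms $E_1,\dots,E_m$.
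Statements (3) and (5), applied to these atoms, are the spectral and norm conditions of
\cite[Theorem III.4]{ffp}.

Statement (6) replaces the nonseparable representation that appears in that theorem. If $\H$ has
finite dimension, then a subsequence of $\{V_n\}$ converges to an isometry $V$ with
$\nu(E)V=V\omega(E)$. This recovers the projective direct summand found in \cite{ffp,hp}.

The isomorphism in Theorem \ref{char}(4) must respect events. An abstract isomorphism, which is
all that statement (2) of \cite[Theorem III.4]{ffp} asks for, is not sufficient. For example, let
$X=\{0,1\}$ and $\nu(\{0\})=\operatorname{diag}(1/3,2/3)$. Then $\T_\nu$ is the algebra of
diagonal $2\times2$ matrices, which is the measurement space of a projective measure.
Nevertheless $\delta_{\rm ap}(\nu)=1/3$.

\subsection{The two deficiencies agree for discrete measures}

\begin{proposition}
If $X$ is a countable union of atoms $E_j$ of $\mu$, then
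$\delta_{\rm cl}(\nu)=\delta_{\rm ap}(\nu)=1-\inf_j\|\nu(E_j)\|$.
\end{proposition}

\begin{proof}
Clearly $s(\nu)=\inf_j\|\nu(E_j)\|$. Given $\varepsilon>0$, choose unit vectors
$\zeta_j\in\pi(E_j)\K$ with $\|P\zeta_j\|^2\ge s(\nu)-\varepsilon$. The isometric intertwiner
$\mu(E_j)^{-1/2}\chi_{E_j}\mapsto\zeta_j\otimes e_j$ shows that $u(\nu)\ge s(\nu)-\varepsilon$.
Now apply Theorems \ref{ap} and \ref{cl} and the inequality
$\delta_{\rm ap}\le\delta_{\rm cl}$.
\end{proof}

\subsection{Phase measurements and Banach density}

Let $X$ be the unit circle with normalised arc length, and write $z^n$ for its characters. For a
nonempty set $\Lambda\subset\mathbb Z$, let $P$ project $L^2$ onto the closed span $\H$ of
$\{z^n:n\in\Lambda\}$, and define $\nu_\Lambda(E)=P\chi_E|_\H$. Choosing $R_0$ diagonal in this
basis, we find that $\mu$ is arc length. The minimal dilation is $\K=L^2$ with $\pi=\omega$.

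The upper and lower Banach densities of $\Lambda$ are
\[
b^*(\Lambda)=\lim_{N\to\infty}\max_{n\in\mathbb Z}\frac{|\Lambda\cap[n,n+N)|}N,\qquad
b_*(\Lambda)=\lim_{N\to\infty}\min_{n\in\mathbb Z}\frac{|\Lambda\cap[n,n+N)|}N .
\]

\begin{proposition}\label{phase}
We have $\delta_{\rm ap}(\nu_\Lambda)=1-b^*(\Lambda)$ and
$\delta_{\rm cl}(\nu_\Lambda)=1-b_*(\Lambda)$. The measure $\nu_\Lambda$ is clean if and only if
$\Lambda=\mathbb Z$.
\end{proposition}

\begin{proof}
We show that $s(\nu_\Lambda)=b^*(\Lambda)$ and $u(\nu_\Lambda)=b_*(\Lambda)$. For a probability
vector $q$ on $\mathbb Z$, put $A_q(m)=\sum_nq(n)\chi_\Lambda(n+m)$. The mean of $A_q$ over an
interval of length $N$ differs from the density of $\Lambda$ in that interval by at most
$\sum_nq(n)\min(1,|n|/N)$, which tends to zero. Hence
\begin{equation}\label{avg}
\inf_mA_q(m)\le b_*(\Lambda)\qquad\mbox{and}\qquad\sup_mA_q(m)\ge b^*(\Lambda).
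\end{equation}
We also use the operator $P_N=N^{-1}\sum_{m=0}^{N-1}z^{-m}Pz^m$. It is diagonal in the basis
$\{z^n\}$, with entries $|\Lambda\cap[n,n+N)|/N$.

Let $\xi$ be a unit vector supported in $E$, and put $q=|\hat\xi|^2$. Then
$\|\nu_\Lambda(E)\|\ge\|Pz^m\xi\|^2=A_q(m)$ for all $m$, so $s(\nu_\Lambda)\ge b^*(\Lambda)$ by
\eqref{avg}. Conversely, let $E$ be an arc on which $|z^m-1|\le\varepsilon$ for $0\le m<N$. Then
\[
\|\nu_\Lambda(E)\|=\|\chi_EP\chi_E\|\le\|P_N\|+2\varepsilon .
\]
Thus $s(\nu_\Lambda)\le\lim_N\|P_N\|=b^*(\Lambda)$.

The isometric intertwiners are the maps $W\xi=(g_k\xi)_k$, where $g$ is a column. The column
$(N^{-1/2}z^m)_{0\le m<N}$ gives $W^*\tP W=P_N$, so $u(\nu_\Lambda)\ge b_*(\Lambda)$. For an
arbitrary column, $q=\sum_k|\hat g_k|^2$ is a probability vector and
$\langle W^*\tP Wz^m,z^m\rangle=A_q(m)$. Thus $u(\nu_\Lambda)\le b_*(\Lambda)$ by \eqref{avg}.

Finally, suppose that $\nu_\Lambda$ is clean. Since $\nu_\Lambda\lec\omega$, we have
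$\omega=\Phi^*\circ\nu_\Lambda$ for some channel $\Phi$. By \eqref{DD}, the isometry $V$ of
\eqref{V} is then an intertwiner, given by a column $g$. The equation $\tP V=V$ means that
$z^mg_k\in\H$ for all $m$ and $k$. As some $g_k$ is nonzero, $\Lambda=\mathbb Z$. The converse is
part of Theorem \ref{pelthm}.
\end{proof}

\subsection{Three distinct levels of cleanness}

\begin{corollary}
Both of the implications
\[
\nu\mbox{ is clean}\ \Longrightarrow\ \delta_{\rm cl}(\nu)=0\ \Longrightarrow\
\nu\mbox{ is approximately clean}
\]
hold, and neither can be reversed. Every pair $0\le\alpha\le\beta\le1$ occurs as
$(\delta_{\rm ap}(\nu),\delta_{\rm cl}(\nu))$ for some $\nu$.
\end{corollary}

\begin{proof}
If $\nu$ is clean and $\nu'\leac\nu$, then $\nu'\lec\nu\oplus\nu'\lec\nu$, so
$\delta_{\rm cl}(\nu)=0$. If $\delta_{\rm cl}(\nu)=0$, then $\delta_{\rm ap}(\nu)=0$, and
Theorems \ref{ap} and \ref{char} apply.

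By Proposition \ref{phase}, the set $\Lambda=\mathbb Z\setminus\{0\}$ gives a measure with
$\delta_{\rm cl}=0$ that is not clean. The set $\Lambda=\{0,1,2,\dots\}$ gives one with
$\delta_{\rm ap}=0$ and $\delta_{\rm cl}=1$. For the last assertion, let $\Lambda$ consist of
$0$, the $n>0$ with $\lfloor(n+1)(1-\alpha)\rfloor>\lfloor n(1-\alpha)\rfloor$, and the $n<0$
with $\lfloor(n+1)(1-\beta)\rfloor>\lfloor n(1-\beta)\rfloor$. Then $b^*(\Lambda)=1-\alpha$ and
$b_*(\Lambda)=1-\beta$.
\end{proof}

The measure for $\Lambda=\{0,1,2,\dots\}$ is the canonical phase. It was known to have the norm-1
property \cite{norm1} and not to be clean \cite{hp}. We now see that a single sequence of
channels makes it reproduce the statistics of the sharp angle measurement $\omega$ in every
state, in total variation. Yet $d(\Phi^*\circ\nu_\Lambda,\omega)=1$ for every channel $\Phi$, and
no sequence of channels achieves norm convergence on every event.

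\section{Conclusion}

The finite-dimensionality hypothesis of \cite{ffp} is unnecessary. A quantum probability measure
is approximately clean exactly when each event that can occur can be made almost certain by a
choice of state. Such a measure contains its projective counterpart as an asymptotic direct
summand, and it simulates every measure that is absolutely continuous with respect to it. For a
general measure, the smallest worst-case error of such a simulation is $1-s(\nu)$.

If one channel must serve all input states at once, then the error is $1-u(\nu)$ instead. For
continuous measurements the two errors are constrained only by the inequality between them.

The distance $d$ allows the input to be entangled with a reference system. For the weaker
distance $\sup_E\|\Phi^*(\nu(E))-\omega(E)\|$, Theorem \ref{rigid} shows that the infimum over
channels vanishes exactly when $u(\nu)=1$. We have not determined its value in general.

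\begin{thebibliography}{99}

\bibitem{bercovici} H. Bercovici, Factorization theorems and the structure of operators on
Hilbert space, Ann. of Math. \textbf{128} (1988), 399--413.

\bibitem{clean2005} F. Buscemi, G. M. D'Ariano, M. Keyl, P. Perinotti, and R. F. Werner, Clean
positive operator valued measures, J. Math. Phys. \textbf{46} (2005), 082109.

\bibitem{bkm} F. Buscemi, K. Kobayashi, and S. Minagawa, A complete and operational resource
theory of measurement sharpness, Quantum \textbf{8} (2024), 1235; arXiv:2303.07737.

\bibitem{ffp} D. Farenick, R. Floricel, and S. Plosker, Approximately clean quantum probability
measures, J. Math. Phys. \textbf{54} (2013), 052201; arXiv:1811.11857.

\bibitem{hp} E. Haapasalo and J.-P. Pellonp\"a\"a, Optimal quantum observables, J. Math. Phys.
\textbf{58} (2017), 122104; arXiv:1705.03636.

\bibitem{norm1} T. Heinonen, P. Lahti, J.-P. Pellonp\"a\"a, S. Pulmannov\'a, and K. Ylinen, The
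norm-1-property of a quantum observable, J. Math. Phys. \textbf{44} (2003), 1998--2008.

\bibitem{jencova} A. Jen\v cov\'a, Comparison of quantum channels and statistical experiments,
arXiv:1512.07016.

\bibitem{ks} R. V. Kadison and I. M. Singer, Extensions of pure states, Amer. J. Math.
\textbf{81} (1959), 383--400.

\bibitem{kahn} J. Kahn, Clean positive operator valued measures for qubits and similar cases,
J. Phys. A \textbf{40} (2007), 4817--4832.

\bibitem{ksw} D. Kretschmann, D. Schlingemann, and R. F. Werner, A continuity theorem for
Stinespring's dilation, J. Funct. Anal. \textbf{255} (2008), 1889--1904.

\bibitem{lotz} H. P. Lotz, Uniform convergence of operators on $L^\infty$ and similar spaces,
Math. Z. \textbf{190} (1985), 207--220.

\bibitem{paulsen} V. Paulsen, \emph{Completely Bounded Maps and Operator Algebras}, Cambridge
University Press, 2002.

\bibitem{pel} J.-P. Pellonp\"a\"a, Complete characterization of extreme quantum observables in
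infinite dimensions, J. Phys. A \textbf{44} (2011), 085304.

\bibitem{stegall} C. Stegall, Optimization of functions on certain subsets of Banach spaces,
Math. Ann. \textbf{236} (1978), 171--176.

\bibitem{tkb} K. Torii, J. Kuang, and F. Buscemi, From outcome exclusion to measurement
simulation, arXiv:2611.31832.

\end{thebibliography}

\end{document}
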